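\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cluster}{\mathcal{C}}
\newcommand{\High}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Driven exclusion on percolation clusters]{The current of driven exclusion on percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymmetric simple exclusion process on percolation clusters in a constant field. A single particle in such an environment has zero speed when the field is strong, because it is held up in dead ends. Ramaswamy and Barma predicted in 1987 that hard-core interaction removes this effect, so that at positive density the stationary current is positive in every field.

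We prove this prediction, for all fields and densities, in the one-dimensional percolation model of Axelson-Fisk and H\"aggstr\"om. For supercritical bond percolation on a $d$-dimensional torus of length $L$ and width $W \geq C\log L$, we show that the current is at least $cW^{d-2}$, uniformly in $L$. In particular, in the plane the total current stays bounded away from zero. The predicted order $W^{d-1}$ remains open.

Both results follow from a lower bound for the current through a general network, which requires no knowledge of the stationary distribution.
\smallskip

\noindent{\bf Subclass:} MSC 60K35 $\cdot$ MSC 60K37 $\cdot$ MSC 82C22
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

A particle driven through a percolation cluster slows down when the field becomes too strong. It is pushed into dead ends, and the time it needs to get out grows exponentially with their depth. Barma and Dhar \cite{BD} predicted that its speed vanishes above a critical field. For supercritical bond percolation on $\Z^d$, a phase of zero speed was found by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}, and Fribergh and Hammond \cite{FH} proved that the transition is sharp. Axelson-Fisk and H\"aggstr\"om \cite{AH2} obtained the same picture for percolation on the ladder graph conditioned to contain a bi-infinite path.

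Ramaswamy and Barma \cite{RB} asked what happens to a positive density of such particles if no two of them may share a site. They argued that the dead ends fill up and then cease to act as traps, and that the current runs mainly along paths with small \emph{backbends}, that is, paths which never move far against the field. They concluded that the drift velocity is positive in every finite field. The percolation theory of such paths was developed by Roy, Sarkar and White \cite{RSW}, and Iyer et al.\ \cite{IBSD} recently studied the time that particles spend in the dead ends.

The prediction has been verified on combs, where the stationary distribution is explicit \cite{RB,DM,SG}. For inhomogeneous nearest-neighbor rates on $\Z$, Chayes and Liggett \cite{CL} constructed stationary distributions with positive current, using that the current is monotone in the rates. Neither approach applies to a cluster with cycles. There the stationary distribution is unknown and particles can overtake each other. We are not aware of any earlier lower bound on the current in such a model that is uniform in the length of the system. What has to be excluded is a jam, in which the system separates into long full and long empty regions and particles move only at a few interfaces.

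In this paper we prove the prediction of Ramaswamy and Barma for the model of Axelson-Fisk and H\"aggstr\"om. For supercritical percolation on a $d$-dimensional torus, we prove a lower bound on the current that does not depend on the length of the torus. It shows that the total current does not vanish in any field, but it is smaller than the predicted value by a factor of the width.

Our proofs follow the minimum of a height function which records the number of particles that have crossed each level. We show that this minimum rises at a positive speed. Several ingredients are classical. Exponentials of height functions go back to G\"artner \cite{Ga} and were used for mixing times in \cite{GPR}. The contraction property of the basic coupling is central in \cite{Li,Re}. Entropy and moving-particle estimates are standard in hydrodynamics \cite{KL}, and systems of disjoint crossings were constructed in \cite{Ke,GK}. What is new is a way of combining them that needs neither an explicit stationary distribution nor monotonicity of the heights, and that allows dead ends of unbounded depth.

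\subsection{Model description}

A \emph{ring network} of length $L \geq 3$ is a finite connected graph $G=(V,E)$ together with a map $z: V \to \Z/L\Z$ such that $z(y)-z(x) \in \{-1,0,1\}$ whenever $x$ and $y$ are neighbors. We call $z(x)$ the \emph{level} of $x$, write $V_j$ for the set of vertices at level $j$, and think of levels as increasing to the right.

Fix a field $\lambda>0$. The exclusion process $(\eta_t)_{t\geq 0}$ takes values in $\{0,1\}^V$, where $\eta(x)=1$ means that $x$ is occupied. A particle at $x$ jumps to an empty neighbor $y$ at rate
\[
p_\lambda(x,y) := e^{\lambda(z(y)-z(x))}.
\]
Let $Q_k(t)$ be the number of jumps from level $k$ to level $k+1$ up to time $t$, minus the number of jumps in the opposite direction. On configurations with $N$ particles the process is an irreducible finite Markov chain. Hence the \emph{stationary current}
\[
J(G,N) := \lim_{t\to\infty} \E[Q_k(t)]/t
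\]
exists and depends neither on $k$ nor on the initial configuration. The \emph{drift velocity} of the particles is $L\,J(G,N)/N$.

Our first environment lives on the ladder graph with vertex set $\Z\times\{0,1\}$. The level of a vertex is its first coordinate. The two copies of $\Z$ are the \emph{lanes}, and the edges between them are the \emph{rungs}.

\begin{proposition}[\cite{AH1}, \cite{AH2}; see also Sections 2 and 3 of \cite{GMM}] \label{Prop:AH}
Let $p\in(0,1)$ and condition i.i.d.\ bond percolation on the ladder on an open path from level $-N_1$ to level $N_2$. As $N_1,N_2\to\infty$, these laws converge weakly to a law $\Prm$ with the following property.
\begin{enumerate}
\item[(A)] $\Prm$ is stationary and ergodic under horizontal shifts, a given rung is open with positive probability, and almost surely there is an open path from $-\infty$ to $+\infty$.
\end{enumerate}
Moreover, there is a finite $\lambda_{\mathrm c}=\lambda_{\mathrm c}(p)$ such that a single particle on the infinite cluster has zero speed for all $\lambda\geq\lambda_{\mathrm c}$.
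\end{proposition}

We shall use only (A). The bi-infinite path meets every level, so its cluster $\Cluster$ contains all open rungs. Let $\ldots<z_{-1}<0\leq z_0<z_1<\ldots$ be the levels of the open rungs. Let $G_n$ be the ring network obtained from the part of $\Cluster$ between the levels $z_{-n}$ and $z_n$ by identifying the two rungs at its ends.

Our second environment is i.i.d.\ bond percolation with parameter $p>p_{\mathrm c}(\Z^d)$ on the torus $\Z/L\Z\times(\Z/W\Z)^{d-1}$, where $d\geq2$. The level is again the first coordinate, and $G_{L,W}$ denotes the largest open cluster.

\subsection{Main results}

On the ladder, the current is positive in every field and at every density.

\begin{theorem} \label{Thm:ladder}
Assume \textup{(A)} and let $\lambda>0$ and $\delta\in(0,\frac12)$. There is a constant $c>0$ such that, $\Prm$-almost surely, for all sufficiently large $n$,
\[
J(G_n,N)\geq c \qquad\text{whenever}\quad \delta|V(G_n)|\leq N\leq(1-\delta)|V(G_n)|.
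\]
In particular, the drift velocity is at least $c/2$.
\end{theorem}

Thus the phase transition in Proposition \ref{Prop:AH} disappears at every positive density. There is also a version in infinite volume.

\begin{corollary} \label{Cor:infinite}
Assume \textup{(A)} and let $\lambda>0$. Then, $\Prm$-almost surely, the exclusion process on $\Cluster$ has a stationary distribution with strictly positive current.
\end{corollary}

In higher dimensions we have the following bound.

\begin{theorem} \label{Thm:torus}
Let $d\geq2$, $p\in(p_{\mathrm c}(\Z^d),1)$, $\lambda>0$ and $\delta\in(0,\frac12)$. There are constants $c,C\in(0,\infty)$ with the following property. If $W=W(L)$ satisfies $C\log L\leq W\leq L/C$, then, with probability tending to one as $L\to\infty$,
\[
J(G_{L,W},N)\geq c\,W^{d-2} \qquad\text{whenever}\quad \delta|V(G_{L,W})|\leq N\leq(1-\delta)|V(G_{L,W})|.
\]
\end{theorem}

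For $d=2$ the total current is therefore bounded below by a constant. Here the lower bound on $W$ has the right order: if $W$ is a small multiple of $\log L$, then with high probability no cluster winds around the torus. In every dimension the drift velocity is at least $c/W$. For $W$ of order $\log L$ this is of order $1/\log L$, however strong the field.

The full prediction of \cite{RB} is that the drift velocity stays bounded below as $W\to\infty$, that is, that the current is of order $W^{d-1}$. We do not prove this. Our argument uses only connectivity properties of the cluster, and it does not exclude that the flow gathers in a small part of the cross-section.

The paper is organized as follows. In Section \ref{sec:heights} we introduce heights and channels and state the main technical result, Proposition \ref{Prop:current}. The main results are derived from it in Section \ref{sec:proofs}, and it is proved in Section \ref{sec:estimate}. Appendix \ref{sec:crossings} contains a percolation estimate.

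\section{Heights and channels} \label{sec:heights}

Let $G$ be a ring network with $N$ particles, and let $n_j(\eta)$ be the number of particles at level $j$. A \emph{profile} is a real vector $(r_j)_{j\in\Z/L\Z}$ with $\sum_j r_j=N$. Given a profile, choose numbers $h_j(0)$ with $h_j(0)-h_{j-1}(0)=r_j-n_j(\eta_0)$ for all $j$. This is possible because the right-hand sides sum to zero. Define the \emph{heights} by $h_j(t):=h_j(0)+Q_j(t)$. By conservation of particles,
\[
h_j(t)-h_{j-1}(t)=r_j-n_j(\eta_t)\qquad\text{for all } t\geq0.
\]

Fix an integer $R\geq2$ with $8R<L$. When a level $k$ is given, we identify the levels within distance $4R$ of $k$ with integers. The \emph{window} at $k$ consists of the vertices with levels in $(k-R,k+R]$. Put
\[
H_k(\eta):=\max\bigg\{\sum_{k-R<j\leq k}\big(r_j-n_j(\eta)\big),\ \sum_{k<j\leq k+R}\big(n_j(\eta)-r_j\big)\bigg\},
\]
so that
\begin{equation} \label{eq:margin}
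h_k(t)=\min\{h_{k-R}(t),h_{k+R}(t)\}+H_k(\eta_t).
\end{equation}
If $H_k(\eta)$ is small, then the left half of the window is not much emptier than the profile and the right half is not much fuller. We want this to force particles on the left to be connected with holes on the right by paths of the following kind.

\begin{definition}
Let $b\geq1$. A \emph{$b$-channel} is a self-avoiding path $P=(x_0,\ldots,x_n)$ inside a window such that
\begin{equation} \label{eq:channel}
z(x_j)-z(x_i)\geq\frac{j-i}{b}-b\qquad\text{for all } 0\leq i\leq j\leq n.
\end{equation}
Its \emph{span} is $z(x_n)-z(x_0)$. It is \emph{inverted} in $\eta$ if $\eta(x_0)=1$ and $\eta(x_n)=0$.
\end{definition}

\begin{proposition} \label{Prop:current}
For $\lambda>0$ and $\Delta,b\geq1$ there are constants $K,c\in(0,\infty)$ such that the following holds. Let $G$ be a ring network with degrees at most $\Delta$ and with at most $S$ vertices per level. Let $r$ be a profile for $N$ particles, let $R$ be as above, and put $\ell:=\lceil K\log(RS)\rceil$. Suppose that $\ell\leq R$, and let $m$ and $\kappa$ be numbers with
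\[
m\geq20S\ell,\qquad \kappa\geq(RS)^{-4}.
\]
Suppose that for every $k$ there is a family of $b$-channels $P$ in the window at $k$, each of span at least $\ell$ and with a weight $a(P)\geq0$, such that
\begin{enumerate}
\item[(C1)] the channels containing any given edge have total weight at most $1$;
\item[(C2)] for every $\eta\in\{0,1\}^V$ with $H_k(\eta)<m$, the channels that are inverted in $\eta$ have total weight at least $\kappa$.
\end{enumerate}
Then
\[
J(G,N)\geq c\,\frac{m\,\kappa}{SR^2}.
\]
\end{proposition}

The length $L$ does not appear in this bound, and the hypotheses concern only the geometry of $G$. We first apply the proposition and postpone its proof to Section \ref{sec:estimate}.

\section{Proofs of the main results} \label{sec:proofs}

\subsection{Preliminaries and notation}

The \emph{backbend} of a path $(x_0,\ldots,x_n)$ is $\max_{i\leq j}(z(x_i)-z(x_j))$. Erasing loops leaves a subsequence of the path, so it does not increase the backbend.

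Suppose that every level has at most two vertices and that a self-avoiding path in a window has backbend at most $B$. Its part between $x_i$ and $x_j$ lies in the levels from $z(x_i)-B$ to $z(x_j)+B$, so
\[
j-i+1\leq2\big(z(x_j)-z(x_i)+2B+1\big).
\]
Such a path is therefore a $(2B+2)$-channel.

\subsection{Proofs of Theorem \ref{Thm:ladder} and Corollary \ref{Cor:infinite}}

Let $z<z'$ be the levels of two consecutive open rungs. We call the levels in $[z,z')$ a \emph{section}. At least one lane is open all the way from $z$ to $z'$. If the other lane is not, then its part in $\Cluster$ strictly between $z$ and $z'$ consists of two disjoint paths, either of which may be empty. One is attached to the rung at $z$ and is called a \emph{right trap}. The other is attached to the rung at $z'$ and is called a \emph{left trap}. The vertices outside the traps form the \emph{backbone}.

Fix $B\in\N$. We call a trap \emph{long} if it has more than $B$ vertices, and we let $F$ be the total number of vertices of $G_n$ in long traps. The following statement is deterministic.

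\begin{lemma} \label{Lem:ladder}
Let $\lambda>0$, $B\in\N$ and $\varepsilon\in(0,\frac14]$. There are $c>0$ and $L_0$, depending only on these parameters, such that every network $G=G_n$ of length $L\geq L_0$ satisfies
\[
J(G,N)\geq c\qquad\text{whenever}\quad \varepsilon L+2F\leq N\leq|V|-\varepsilon L-F.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} We declare a set $\High$ of levels to be \emph{high} and the other levels to be \emph{low}, subject to two rules.
\begin{enumerate}
\item[(H1)] Within each section, the high levels lie to the left of the low ones.
\item[(H2)] Levels that meet a long right trap are high. Levels that meet a long left trap are low.
\end{enumerate}
We look for a profile of the form
\[
r_j=s+(|V_j|-1)\one_{\{j\in\High\}},\qquad s\in[\varepsilon,1-\varepsilon].
\]
Its sum is $sL+g(\High)$, where $g(\High):=\sum_{j\in\High}(|V_j|-1)$.

The smallest allowed set $\High$ consists of the levels of the long right traps and of the rungs to which they are attached. It has $g(\High)\leq2F$. The largest allowed set consists of all levels that meet no long left trap. It has $g(\High)\geq|V|-L-F$. We can pass from the smallest to the largest through allowed sets by adding one level at a time, and each addition increases $g$ by at most $1$. Since $sL$ ranges over an interval of length at least $1$, every $N$ in the stated range is the sum of such a profile. Fix one.

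Call a level $j$ \emph{dense} in $\eta$ if $n_j(\eta)>r_j$, and \emph{sparse} otherwise. A high level is dense exactly when it is full. A low level is sparse exactly when it is empty. In all cases
\begin{equation} \label{eq:slopes}
\varepsilon\leq|n_j(\eta)-r_j|\leq2.
\end{equation}

\emph{Step 2: a dense level to the left of a sparse one.} Let $j<j'$ be levels of a window that are at distance at least $B$ from its first and last level. Suppose that $j$ is dense and $j'$ is sparse. We claim that some particle at level $j$ is joined to some hole at level $j'$ by a path with backbend at most $B$.

Along the backbone one can move to the right indefinitely without any step to the left, and one can change lanes at every open rung. From a left trap one reaches the backbone by steps to the right, and from a right trap that is not long by at most $B$ steps to the left. The mirror images of these statements describe how a vertex can be reached. So, using only paths with backbend at most $B$, we have the following.
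\begin{enumerate}[(i)]
\item From any $x\in V_j$ not in a long right trap one can reach level $j'$.
\item Any $y\in V_{j'}$ not in a long left trap can be reached from level $j$.
\item If there is an open rung at a level in $(j,j']$, then any such $x$ is joined to any such $y$.
\end{enumerate}
Level $j$ has a particle outside the long right traps. Indeed, if $j$ is low, then it meets no such trap, and if $j$ is high, then it is full. In the same way, level $j'$ has a hole outside the long left traps.

If $j'$ is low, then it is empty and the claim follows from (i). If $j$ is high, then it is full and the claim follows from (ii). In the remaining case $j$ is low and $j'$ is high. By (H1) they lie in different sections, and the claim follows from (iii).

\emph{Step 3: the channels.} We apply Proposition \ref{Prop:current} with $\Delta=3$, $S=2$, $b=2B+2$ and
\[
m=\varepsilon R/2,\qquad \kappa=(4R)^{-2}.
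\]
Since $\ell=\lceil K\log(2R)\rceil$, we can fix $R$, depending only on $\lambda$, $B$ and $\varepsilon$, such that $m\geq40\ell$ and $m\geq3(\ell+B)$. Let $L_0:=8R+1$.

For each pair of vertices in the window at $k$ that is joined by a $b$-channel of span at least $\ell$, choose one such channel and give it weight $\kappa$. There are at most $(4R)^2$ pairs, so (C1) holds.

Suppose that all levels in $(k-R+B,k-\ell]$ are sparse, or that all levels in $(k,k+R-B]$ are dense. Then \eqref{eq:slopes} gives $H_k(\eta)\geq\varepsilon R-3(\ell+B)\geq m$. Hence, if $H_k(\eta)<m$, there are a dense level in the first interval and a sparse level in the second. By Step 2, one of the chosen channels is inverted. So (C2) holds, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:ladder}]
Each level contains at most one trap vertex. By the ergodic theorem, $F/L$ converges almost surely, as $n\to\infty$, to the probability that level $0$ meets a trap with more than $B$ vertices. All traps are finite, so we can choose $B$ such that this probability is less than $\delta/4$. Put $\varepsilon=\delta/2$. For large $n$ we then have $\varepsilon L+2F\leq\delta L\leq\delta|V|$, and Lemma \ref{Lem:ladder} applies. The bound on the drift velocity follows from $N\leq2L$.
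\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:infinite}]
Let $\mu_n$ be the stationary distribution on $G_n$ with $\lfloor|V(G_n)|/2\rfloor$ particles. The graphs $G_n$ agree with $\Cluster$ on growing neighborhoods of level $0$. Let $\mu$ be a subsequential local weak limit of $(\mu_n)$, and let $\mathcal L$ be the generator of the process on $\Cluster$. For every local function $f$ we have $\int\mathcal Lf\,\mathrm d\mu_n=0$ for all large $n$, and hence $\int\mathcal Lf\,\mathrm d\mu=0$. Local functions form a core for $\mathcal L$, so $\mu$ is stationary \cite[Chapter I]{Li}. The current between levels $0$ and $1$ is the expectation of a local function. It is therefore positive under $\mu$, by Theorem \ref{Thm:ladder}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:torus}} \label{subsec:torus}

Put $S:=W^{d-1}$, and let $\vartheta>0$ be the probability that the origin of $\Z^d$ lies in the infinite cluster. We choose first a small $\varepsilon=\varepsilon(d,p,\delta)>0$ and then a large integer $M$. Both stay fixed as $L$ and $W$ tend to infinity.

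Cut each cyclic coordinate into intervals of length $M$ or $M+1$, and call products of such intervals \emph{cells}. Each cell has between $M^d$ and $2M^d$ vertices. The cells form a torus $\Z/L'\Z\times(\Z/W'\Z)^{d-1}$ with $W/(2M)\leq W'\leq W/M$, on which we use the $\ell^\infty$-distance. A \emph{layer} is the set of cells with a given first coordinate.

Call a vertex \emph{active} if an open path joins it to a vertex at $\ell^\infty$-distance $M$. Call a cell $u$ \emph{good} if
\begin{enumerate}
\item[(G1)] $u$ contains at least $\vartheta M^d/2$ active vertices;
\item[(G2)] any two active vertices in cells within distance $2$ of $u$ are joined by an open path inside the cells within distance $5$ of $u$.
\end{enumerate}
This event depends only on the edges in the cells within distance $5$ of $u$. Its probability tends to one as $M\to\infty$. For (G1) this follows from the ergodic theorem. For (G2) it follows from the standard fact that, for $p>p_{\mathrm c}$, with probability tending to one as $n\to\infty$, the restriction of the configuration to a cube of side $n$ has exactly one cluster of diameter at least $n/10$ \cite[Theorem 7.61 and Lemma 7.104]{Gr}. We apply this with $n=9M$.

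For $i\in\{2,\ldots,d\}$, an \emph{$i$-plane} is a set of cells obtained by fixing all coordinates except the first and the $i$th. In such a plane we consider two types of steps:
\[
\text{type A: } (t,j)\to(t+1,j)\text{ or }(t+1,j+1),\qquad
\text{type B: } (t,j)\to(t+1,j-1)\text{ or }(t+1,j-2).
\]
A \emph{highway} across an interval $I$ of layers is a path of good cells in a plane that leads from the first to the last layer of $I$ and uses steps of one type only. The next lemma is proved in Appendix \ref{sec:crossings}.

\begin{lemma} \label{Lem:highways}
Let $\varepsilon\in(0,\frac12)$ and let $M$ be large enough. There is a constant $C$ such that, if $C\log L\leq W\leq L$, the following holds with probability tending to one. For every interval $I$ of at least $2$ and fewer than $L'$ layers, every plane and each type, there are at least $2(1-\varepsilon)W'$ highways across $I$, no two of which share a step.
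\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:torus}]
We work on the event of Lemma \ref{Lem:highways}, with $W$ large.

\emph{Step 1: linked cells.} Fix an interval $I$ and families of highways across it as in the lemma. A cell lies on at most two highways of a given plane and type. So in each layer of a plane at least $(1-\varepsilon)W'$ cells lie on a highway of a given type. Call a cell \emph{covered} if, for every $i$, it lies on highways of both types in its $i$-plane. In each layer of $I$, the proportion of uncovered cells is at most $2d\varepsilon$.

Let $u$ and $v$ be cells in layers $t$ and $t'$ of $I$, with $t'-t\geq(d-1)W'$. Put $u_0:=u$ and $u_{d-1}:=v$. For $0<i<d-1$, let $u_i$ be the cell in layer $t+iW'$ that has the coordinates $2,\ldots,i+1$ of $v$ and the coordinates $i+2,\ldots,d$ of $u$. Call $(u,v)$ \emph{linked} if $u_0,\ldots,u_{d-1}$ are all covered. If $u$ and $v$ are independent and uniform in their layers, then each $u_i$ is uniform in its layer. Hence
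\begin{equation} \label{eq:linked}
\text{for given $t$ and $t'$, the proportion of pairs that are not linked is at most }2d^2\varepsilon.
\end{equation}

Let $(u,v)$ be linked and $1\leq i\leq d-1$. The cells $u_{i-1}$ and $u_i$ lie in a common $(i+1)$-plane and are at least $W'$ layers apart. In this plane take a highway of type A through $u_{i-1}$ and a highway of type B through $u_i$. From one layer to the next, the difference of their lateral positions grows by $1$, $2$ or $3$. So in some layer between those of $u_{i-1}$ and $u_i$ they are within distance $2$. Follow the first highway up to that layer and the second from there to $u_i$. Doing this for each $i$, we obtain a sequence of good cells from $u$ to $v$. Consecutive cells are within distance $2$, the layers are nondecreasing, and each layer contains at most three of the cells.

Let $x\in u$ and $y\in v$ be active. By (G1) and (G2), there is an open path from $x$ to $y$ made of successive pieces, each within distance $5$ of the corresponding cell of the sequence. Erase its loops and call the result $P(x,y)=(x_0,\ldots,x_n)$. If $x_i$ and $x_j$, with $i\leq j$, come from pieces that belong to the layers $\tau\leq\tau'$, then
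\[
j-i\leq C_dM^d(\tau'-\tau+1)\qquad\text{and}\qquad z(x_j)-z(x_i)\geq M(\tau'-\tau)-C_dM,
\]
where $C_d$ depends only on $d$. So $P(x,y)$ satisfies \eqref{eq:channel} with some $b=b(d,M)$.

\emph{Step 2: the largest cluster.} Assume $\varepsilon<\vartheta/(20d^2)$. By \eqref{eq:linked}, for each layer there is a cell in an earlier layer that is linked to a proportion at least $1-2d^2\varepsilon$ of its cells. These cells are good, and all their active vertices lie in one cluster. So each layer has a cluster that contains the active vertices of a set of good cells of proportion at least $1-2d^2\varepsilon>9/10$. This cluster is unique, because two such sets intersect.

For two layers with $(d-1)W'\leq t'-t\leq dW'$, the two sets contain a linked pair, again by \eqref{eq:linked}. So the two clusters agree. Comparing $t'$ and $t'+1$ with the same $t$, we see that one cluster serves for all layers. By (G1) it contains a proportion at least $\vartheta/5$ of the vertices of each layer.

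All vertices of a cluster of diameter at least $2M$ are active. Any other such cluster therefore avoids the cells just described, and contains a proportion at most $4d^2\varepsilon<\vartheta/5$ of the torus. Hence the cluster we have found is $G:=G_{L,W}$, and all its vertices are active.

\emph{Step 3: the channels.} Let $\rho:=N/|V|\in[\delta,1-\delta]$ and take the profile $r_j:=\rho|V_j|$. Put
\[
R:=AW,\qquad A:=\Big\lceil\frac{24(d+1)}{\delta\vartheta}\Big\rceil,\qquad m:=\frac{\delta\vartheta}{12}RS.
\]
We take $C>8A$ in the theorem, so that $8R<L$. Fix $k$, and let $I$ be the interval of layers that meet the window at $k$. Let $U^-$ and $U^+$ be the sets of vertices of $G$ with levels in $(k-R+W,k-dW]$ and $(k,k+R-W]$, respectively.

If $x\in U^-$ and $y\in U^+$, then their cells are at least $(d-1)W'$ layers apart. We use the paths $P(x,y)$ for all such $x$ and $y$ whose cells are linked. They stay inside the window, so they are $b$-channels, and their spans exceed $dW$.

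An edge lies on $P(x,y)$ only if one of the highways used for this path passes within distance $5$ of the cell of an endpoint of the edge. The number of such highways is bounded in terms of $d$. A given highway is used only if it contains one of $u_0,\ldots,u_{d-1}$. It has one cell in each layer, so for given $t$ and $t'$ this happens for a proportion at most $d\,(W')^{-(d-1)}$ of the pairs $(u,v)$. Thus each edge lies on at most $C_1(RS)^2/S$ channels, where $C_1=C_1(d,M)$. Give each channel the weight $1/(C_1R^2S)$. Then (C1) holds.

By Step 2, each half of the window contains at least $\vartheta RS/6$ vertices of $G$. Suppose that $H_k(\eta)<m$. Then the left half contains more than $\delta\vartheta RS/6-m=m$ particles, and the right half contains more than $m$ holes. In passing to $U^-$ and $U^+$ we discard at most $(d+1)WS\leq m/2$ vertices on each side. So at least $m^2/4$ pairs $(x,y)\in U^-\times U^+$ have $\eta(x)=1$ and $\eta(y)=0$.

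By \eqref{eq:linked}, at most $32d^2\varepsilon(RS)^2$ pairs in $U^-\times U^+$ have cells that are not linked. We fix $\varepsilon$ so small that this is at most $m^2/8$. Then (C2) holds with
\[
\kappa:=\frac{m^2}{8C_1R^2S}=c_1S,
\]
where $c_1>0$ does not depend on $L$, $W$ or $N$.

Finally, $\ell$ is of order $\log W$. So for large $W$ we have $\ell\leq dW\leq R$, $m\geq20S\ell$ and $\kappa\geq(RS)^{-4}$. Proposition \ref{Prop:current}, with $\Delta=2d$, gives
\[
J(G,N)\geq c\,\frac{m\kappa}{SR^2}=c'\,\frac SR=c''\,W^{d-2}.\qedhere
\]
\end{proof}

\section{Proof of the current estimate} \label{sec:estimate}

We now prove Proposition \ref{Prop:current}. We first show that the heights are unlikely to fall by much. We then show that within a fixed time each height is likely to rise well above the smaller of the initial heights at distance $R$.

Throughout this section the hypotheses of the proposition are in force, and the level $k$ and the initial configuration $\eta_0$ are arbitrary. Put
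\[
\gamma:=e^{-2\lambda},\qquad T:=K_1\frac{SR^2}{\kappa},\qquad \alpha:=\frac4m.
\]
The constant $K_1$ is fixed in Lemma \ref{Lem:relaxation}. Like the constants $C_2,C_3,\ldots$ below, it depends only on $\lambda$, $\Delta$ and $b$. The constant $K$ is chosen last. Note that $T\leq K_1(RS)^6$, that $\gamma^\ell\leq(RS)^{-2\lambda K}$, and that $RS\geq2$. Hence we can make $(RS)^7\gamma^\ell$ smaller than any given constant by taking $K$ large.

\subsection{A coupling with a closed segment}

Attach to each directed edge $(x,y)$ an independent Poisson clock of rate $p_\lambda(x,y)$. When it rings, replace $(\eta(x),\eta(y))$ by $(\eta(x)\wedge\eta(y),\eta(x)\vee\eta(y))$. This constructs the exclusion process. If the same update is applied to two configurations $\eta$ and $\xi$, then an inequality $\xi\leq\eta$ is preserved, and $\sum_x(\eta(x)-\xi(x))^+$ does not increase.

Let $R'\in\{0,R\}$, and let $\Lambda$ be the set of vertices with levels in $(k-R'-2\ell,k+R'+2\ell]$. Let $(\xi_t)_{t\geq0}$ be the exclusion process on $\Lambda$ that uses only the clocks of the edges inside $\Lambda$ and starts from
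\[
\xi_0(x):=\begin{cases}0&\text{if } z(x)\leq k-R',\\ \eta_0(x)&\text{if } k-R'<z(x)\leq k+R',\\ 1&\text{if } z(x)>k+R'.\end{cases}
\]
Write $Q^\xi_j(t)$ for its net flux from level $j$ to level $j+1$. For every $s\in\R$, the product measure $\pi_s$ on $\{0,1\}^\Lambda$ with
\[
\pi_s(\sigma(x)=1)=\frac{1}{1+\gamma^{z(x)-s}}
\]
is reversible for this process. Moving one particle $i$ levels to the right multiplies the $\pi_s$-probability of a configuration by $\gamma^{-i}$.

Let $\Gamma$ be the event that, for all $t\leq T$, the configuration $\xi_t$ is empty on the first level of $\Lambda$ and full on its last level.

\begin{lemma} \label{Lem:comparison}
On $\Gamma$ we have $Q_k(t)\geq Q_k^\xi(t)$ for all $t\leq T$. If $K$ is large enough, then $\Prob(\Gamma^c)\leq10^{-3}$.
\end{lemma}

\begin{proof}
Let $k':=k-R'-2\ell$, and put
\[
X_t:=\sum_{x\in\Lambda}(\eta_t(x)-\xi_t(x))^+,\qquad Y_t:=\sum_{x\in\Lambda:\,z(x)\leq k}(\eta_t(x)-\xi_t(x)).
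\]
Updates inside $\Lambda$ do not increase $X_t$. On $\Gamma$, a jump of $\eta$ across the left boundary of $\Lambda$ changes $X_t$ exactly as it changes $Q_{k'}(t)$, and a jump across the right boundary leaves $X_t$ unchanged. So $X_t\leq X_0+Q_{k'}(t)$ for $t\leq T$. The choice of $\xi_0$ gives $Y_0=X_0$, and clearly $Y_t\leq X_t$. By conservation of particles,
\[
Q_k(t)-Q_k^\xi(t)=Y_0+Q_{k'}(t)-Y_t\geq X_0+Q_{k'}(t)-X_t\geq0.
\]

For the second claim let $s:=k-R'-\ell$. Let $\zeta$ be the process on $\Lambda$ that uses the same clocks and starts from an independent sample of $\pi_s$. The probability that $\zeta_0$ has a hole at some level greater than $k-R'$ is at most $S\gamma^\ell/(1-\gamma)$. If there is no such hole, then $\xi_0\leq\zeta_0$, and hence $\xi_t\leq\zeta_t$ for all $t$.

A vertex on the first level of $\Lambda$ is occupied under $\pi_s$ with probability at most $\gamma^{\ell-1}$. If it is occupied by $\zeta$ at some time in $[0,T]$, then either it is occupied at time $T$ or a particle jumps off it before time $T$. By stationarity, this has probability at most $(1+\Delta e^\lambda T)\gamma^{\ell-1}$.

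Holes on the last level are treated in the same way, with $s=k+R'+\ell$ and the reverse inequality. Altogether $\Prob(\Gamma^c)\leq C_2S(1+T)\gamma^\ell$, which is at most $10^{-3}$ for large $K$.
\end{proof}

\begin{lemma} \label{Lem:backflow}
We have
\[
\Prob\Big(\inf_{t\leq T}Q_k(t)<-2S\ell\Big)\leq10^{-3}\qquad\text{and}\qquad \E\big[e^{-2\alpha Q_k(T)}\big]\leq8.
\]
\end{lemma}

\begin{proof}
Take $R'=0$. Then $-Q_k^\xi(t)$ is the number of particles of $\xi_t$ at levels at most $k$, which cannot exceed $2S\ell$. The first claim follows from Lemma \ref{Lem:comparison}.

This claim holds for every initial configuration, and $Q_k$ moves in steps of size $1$. We apply the strong Markov property each time $Q_k$ has fallen by a further $2S\ell+1\leq3S\ell$. This gives $\Prob(Q_k(T)\leq-3iS\ell)\leq10^{-3i}$ for $i\in\N$. Since $3S\ell\alpha\leq1$, we obtain
\[
\E\big[e^{-2\alpha Q_k(T)}\big]\leq\sum_{i\geq0}e^{2(i+1)}10^{-3i}\leq8.\qedhere
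\]
\end{proof}

\subsection{Moving a particle along a channel}

From now on $R'=R$ and $\pi:=\pi_k$. Write $\sigma^{xy}$ for the configuration $\sigma$ with the values at $x$ and $y$ exchanged. For a probability density $f$ with respect to $\pi$ and a directed edge $(x,y)$ in $\Lambda$, put
\[
D_{x,y}(f):=\sum_\sigma\pi(\sigma)\,p_\lambda(x,y)\,\sigma(x)(1-\sigma(y))\Big(\sqrt{f(\sigma^{xy})}-\sqrt{f(\sigma)}\Big)^2.
\]
Let $D(f)$ be the sum of these terms over all directed edges in $\Lambda$. The point of the next lemma is that its constant does not depend on the length of the channel.

\begin{lemma} \label{Lem:moving}
Let $P=(x_0,\ldots,x_n)$ be a $b$-channel in the window at $k$, with span at least $\ell$. Then
\[
\sum_{\sigma:\,P\text{ inverted}}\pi(\sigma)f(\sigma)\leq2\gamma^\ell+C_3\sum_{j=0}^{n-1}D_{x_j,x_{j+1}}(f).
\]
\end{lemma}

\begin{proof}
Let $P$ be inverted in $\sigma$, and let $0=i_1<\ldots<i_q<n$ be the indices of its occupied vertices. Move the particle at $x_{i_q}$ along $P$ to $x_n$. Then move the particle at $x_{i_{q-1}}$ to $x_{i_q}$, and so on. This gives configurations $\sigma=\sigma_0,\sigma_1,\ldots,\sigma_n=\sigma^{x_0x_n}$, each obtained from the previous one by a jump onto an empty vertex.

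Let $0\leq s<n$. Suppose that the step from $\sigma_s$ to $\sigma_{s+1}$ uses the edge $(x_j,x_{j+1})$, and that the moving particle is on its way from $x_i$ to $x_{i'}$. Then
\begin{equation} \label{eq:intermediate}
\sigma_s=\sigma-\one_{x_i}+\one_{x_j}-\one_{x_{i'}}+\one_{x_n},\qquad s=(j-i)+(n-i').
\end{equation}
Two applications of \eqref{eq:channel} show that the particles have moved a total of at least $s/b-2b$ levels to the right. Hence
\[
\pi(\sigma)\leq\gamma^{s/b-2b}\,\pi(\sigma_s).
\]
Moreover, given $s$, $j$ and $\sigma_s$, the value of $i\in\{j-s,\ldots,j\}$ determines $i'$ and $\sigma$ by \eqref{eq:intermediate}. So there are at most $s+1$ possibilities for $\sigma$.

Let $\beta:=\gamma^{1/(2b)}<1$. By the Cauchy--Schwarz inequality,
\[
\Big(\sqrt{f(\sigma_n)}-\sqrt{f(\sigma)}\Big)^2\leq\frac1{1-\beta}\sum_{s=0}^{n-1}\beta^{-s}\Big(\sqrt{f(\sigma_{s+1})}-\sqrt{f(\sigma_s)}\Big)^2.
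\]
Multiply by $\pi(\sigma)$ and sum over all $\sigma$ in which $P$ is inverted. Using the two facts above and $p_\lambda\geq e^{-\lambda}$, we get
\[
\sum_\sigma\pi(\sigma)\Big(\sqrt{f(\sigma_n)}-\sqrt{f(\sigma)}\Big)^2\leq\frac{e^\lambda\gamma^{-2b}}{1-\beta}\bigg(\sum_{s\geq0}(s+1)\beta^s\bigg)\sum_{j=0}^{n-1}D_{x_j,x_{j+1}}(f).
\]
The map $\sigma\mapsto\sigma_n$ is injective and $\pi(\sigma)\leq\gamma^\ell\pi(\sigma_n)$. So $\sum_\sigma\pi(\sigma)f(\sigma_n)\leq\gamma^\ell$. The lemma now follows from $f(\sigma)\leq2f(\sigma_n)+2(\sqrt{f(\sigma_n)}-\sqrt{f(\sigma)})^2$.
\end{proof}

\subsection{Relaxation in the closed segment}

Let $U$ be uniform on $[0,T]$ and independent of everything else. The function $H_k$ depends only on the configuration in the window, so $H_k(\xi_U)$ is well defined.

\begin{lemma} \label{Lem:relaxation}
If first $K_1$ and then $K$ are chosen large enough, then $\Prob(H_k(\xi_U)<m)\leq10^{-3}$.
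\end{lemma}

\begin{proof}
Let $f_t$ be the density of the law of $\xi_t$ with respect to $\pi$, and let $\mathrm{Ent}(t):=\sum_\sigma\pi(\sigma)f_t(\sigma)\log f_t(\sigma)\geq0$. The set $\Lambda$ has at most $6RS$ vertices. Under $\pi$, each of them takes either value with probability at least $\gamma^{3R}/2$. Hence
\[
\mathrm{Ent}(0)=-\log\pi(\xi_0)\leq C_4SR^2.
\]
Reversibility and the inequality $(u-v)(\log u-\log v)\geq4(\sqrt u-\sqrt v)^2$ give $\frac{\mathrm d}{\mathrm dt}\mathrm{Ent}(t)\leq-2D(f_t)$. The density of the law of $\xi_U$ is $\bar f:=T^{-1}\int_0^Tf_t\,\mathrm dt$. Since $D$ is convex,
\[
D(\bar f)\leq\frac1T\int_0^TD(f_t)\,\mathrm dt\leq\frac{C_4SR^2}{T}=\frac{C_4\kappa}{K_1}.
\]

The window has at most $\Delta RS$ edges, so (C1) implies $\sum_Pa(P)\leq\Delta RS$. We now use (C2), then Lemma \ref{Lem:moving}, and then (C1):
\begin{align*}
\Prob(H_k(\xi_U)<m)&\leq\frac1\kappa\sum_Pa(P)\,\Prob(P\text{ is inverted in }\xi_U)\\
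&\leq\frac{2\Delta RS\gamma^\ell+C_3D(\bar f)}{\kappa}\leq2\Delta(RS)^5\gamma^\ell+\frac{C_3C_4}{K_1}.
\end{align*}
Take $K_1:=2000\,C_3C_4$ and then $K$ large.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:current}}

Let $\mathcal A$ be the event that $\Gamma$ occurs (with $R'=R$), that $H_k(\xi_U)\geq m$, and that $Q_k(T)-Q_k(U)\geq-2S\ell$. By Lemmas \ref{Lem:comparison}, \ref{Lem:backflow} and \ref{Lem:relaxation}, and the Markov property at time $U$, we have $\Prob(\mathcal A^c)\leq3\cdot10^{-3}$.

The configurations $\xi_0$ and $\eta_0$ agree in the window. So \eqref{eq:margin} also holds for $\xi$, with the heights $h_j(0)+Q_j^\xi(t)$. Next, $-Q^\xi_{k-R}(t)$ is the number of particles of $\xi_t$ to the left of the window, and $-Q^\xi_{k+R}(t)$ is the number of its holes to the right of the window. Both are at most $2S\ell$. On $\mathcal A$ we therefore have
\begin{align*}
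h_k(T)&\geq h_k(0)+Q_k^\xi(U)-2S\ell\\
&=\min\big\{h_{k-R}(0)+Q^\xi_{k-R}(U),\ h_{k+R}(0)+Q^\xi_{k+R}(U)\big\}+H_k(\xi_U)-2S\ell\\
&\geq\min\{h_{k-R}(0),h_{k+R}(0)\}+m-4S\ell.
\end{align*}
Since $m\geq20S\ell$, we have $\alpha(m-4S\ell)\geq3$. On $\mathcal A^c$ we use the Cauchy--Schwarz inequality and Lemma \ref{Lem:backflow}. Together these give
\[
\E\big[e^{-\alpha h_k(T)}\big]\leq e^{-3}\Big(e^{-\alpha h_{k-R}(0)}+e^{-\alpha h_{k+R}(0)}\Big)+\sqrt{24\cdot10^{-3}}\;e^{-\alpha h_k(0)}.
\]

Put $Z(t):=\sum_{k\in\Z/L\Z}e^{-\alpha h_k(t)}$. We sum the last inequality over $k$ and note that $2e^{-3}+\sqrt{0.024}<e^{-1}$. This yields $\E[Z(T)]\leq e^{-1}Z(0)$ for every initial configuration. By the Markov property, $\E[Z(nT)]\leq e^{-n}Z(0)$ for all $n\in\N$. Jensen's inequality then gives
\[
\alpha\,\E[h_0(nT)]\geq n-\log Z(0).
\]
Dividing by $\alpha nT$ and letting $n\to\infty$, we conclude that
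\[
J(G,N)\geq\frac1{\alpha T}=\frac{1}{4K_1}\,\frac{m\,\kappa}{SR^2}.
\]
This completes the proof. \qed

\appendix

\section{Disjoint oriented crossings of a cylinder} \label{sec:crossings}

The proof of Lemma \ref{Lem:highways} combines the max-flow min-cut theorem with a contour estimate, as in \cite{Ke,GK}. We give the details because our paths are oriented.

\begin{proof}[Proof of Lemma \ref{Lem:highways}]
Fix an interval $I$, a plane and a type. The shear $(t,j)\mapsto(t,j+2t)$ turns type B into type A. So in both cases the steps form an oriented square lattice, drawn diagonally on the cylinder $I\times\Z/W'\Z$. Call a step \emph{open} if both its cells are good, and \emph{closed} otherwise.

Suppose that there are fewer than $2(1-\varepsilon)W'$ highways without common steps. By the max-flow min-cut theorem, there is a set $\Sigma$ of cells of the cylinder, containing the first layer and disjoint from the last, such that fewer than $2(1-\varepsilon)W'$ open steps lead from $\Sigma$ to its complement.

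Join neighboring cells in the first layer, and also in the last layer, by auxiliary edges. The cylinder is then tiled by quadrilaterals and triangles, and no auxiliary edge joins $\Sigma$ to its complement. Consider the duals of all steps between $\Sigma$ and its complement, in either direction, and orient them so that $\Sigma$ is on their left. Each face has equally many incoming and outgoing dual edges. So these edges split into directed simple cycles. For such a cycle, let $n_+$ be the number of its edges that are dual to steps leaving $\Sigma$, and let $n_-$ be the number of the others.

Send one unit of flow along every step. This flow has strength $2W'$ and is free of divergence outside the first and last layers. A simple dual cycle splits the cells into two sets and does not split either of these two layers. Hence $n_+-n_-\in\{0,\pm2W'\}$ for each cycle. The sum of these numbers over all cycles is the net flow out of $\Sigma$, which is $2W'$. So some cycle has $n_+-n_-=2W'$. Its length $n=n_++n_-$ is at least $2W'$, and the number of closed steps that it crosses is at least
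\[
n_+-2(1-\varepsilon)W'=\tfrac12(n-2W')+2\varepsilon W'\geq\varepsilon n.
\]

Let $q=q(M)$ be the largest probability that a cell is not good. Recall that $q\to0$ as $M\to\infty$. Goodness has a bounded range of dependence. So there is a constant $C_5=C_5(d)$ such that any $\varepsilon n$ given steps contain at least $\varepsilon n/C_5$ steps whose states are independent. There are at most $2L'W'4^n$ dual cycles of length $n$, and each has at most $2^n$ subsets of edges. Choose $M$ so large that $8(2q)^{\varepsilon/C_5}\leq\frac12$. The probability that a cycle as above exists is then at most
\[
2L'W'\sum_{n\geq2W'}8^n(2q)^{\varepsilon n/C_5}\leq4L'W'\,4^{-W'}.
\]
There are at most $(L')^2$ intervals, at most $d(W')^{d-2}$ planes, and two types. So the conclusion of the lemma fails with probability at most $8dL^{d+2}4^{-W/(2M)}$. This tends to zero if $W\geq C\log L$ with $C$ large enough.
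\end{proof}

\end{document}
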